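\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[centering,vscale=0.75,hscale=0.72]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{assumption}[equation]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}
\newtheorem{recollection}[equation]{Recollection}
\newtheorem{construction}[equation]{Construction}

\newcommand{\C}{\mathcal{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
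\newcommand{\CC}{\mathbb{C}}
\newcommand{\PrL}{\mathrm{Pr}^{\mathrm{L}}}
\newcommand{\Prlo}{\mathrm{Pr}^{\mathrm{L},\omega}}
\newcommand{\msh}{\mu\mathrm{sh}}
\newcommand{\mPerv}{\mu\mathrm{Perv}}
\newcommand{\bPerv}{\mu\mathbf{Perv}}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\LMod}{LMod}
\DeclareMathOperator{\Alg}{Alg}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\Loc}{Loc}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Mat}{Mat}

\begin{document}

\title{Good moduli for perverse microsheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that perverse microsheaves with fixed characteristic cycle on a compact complex Legendrian or Lagrangian subvariety have an affine moduli space, whose points are the semisimple objects. The dimension and the singularities of the support are arbitrary, and the construction works over the integers.
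\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The character variety of a manifold is the basic topological example of a good moduli space in the sense of Alper \cite{Alp13}. It is an affine scheme attached to the stack of local systems, and its points are the semisimple ones. This picture has recently been extended to perverse sheaves. Haine--Porta--Teyssier \cite{HPT} constructed their derived moduli stack, Lampetti \cite{Lam} proved that it has a separated good moduli space on a complex Whitney stratified manifold, and Lampetti--Pernice \cite{LP} proved that this space is quasi-affine. \medskip

Microlocally, a perverse sheaf on $X$ is an object living on a conic Lagrangian in $T^\ast X$. Such objects make sense on Lagrangians that do not lie in any cotangent bundle. Building on \cite{KS, Was, NS}, C\^ot\'e--Kuo--Nadler--Shende \cite{CKNS} defined an abelian category of \emph{perverse microsheaves} on every complex contact manifold, and on every complex symplectic manifold with a $\CC^\ast$-action of weight one. The problem addressed here is to construct moduli spaces for these objects.

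The answer is known when the support is a nodal curve. There, Bezrukavnikov--Kapranov \cite{BK} describe their category of microlocal sheaves by generators and relations, and for rational components they obtain the multiplicative quiver varieties of Crawley-Boevey--Shaw \cite{CBS}. Explicit descriptions also exist in hypertoric situations, see e.g.\ \cite{CGH}. For a general support one can form a derived stack of microsheaves by the method of To\"en--Vaqui\'e \cite{TV}, as is done for real skeleta in \cite{STW}. To our knowledge, neither boundedness nor the existence of a moduli space was known in general. \medskip

The existence theorems of \cite{AHLH, Lam} need quasi-compactness as an input. For perverse sheaves, \cite{Lam} obtains it from Massey's bounds on stalks, and verifies the valuative criteria by induction on the strata. A microsheaf has no stalks, and simple microsheaves are not intermediate extensions of local systems.

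\begin{example}
Consider a cycle of $r\geq 2$ rational curves. By \cite{BK}, a microlocal sheaf of rank one on each component is given by scalars $a_j,a_j^\ast$ attached to the nodes. Its local monodromies are determined by the numbers $1+a_ja_j^\ast$, and it is simple if all the scalars are non-zero. Replacing $(a_1,a_1^\ast)$ by $(ta_1,t^{-1}a_1^\ast)$ does not change the local systems on the smooth locus, but it rescales the invariant $a_1\cdots a_r$. Hence infinitely many simple objects have the same restriction to the smooth locus.
\end{example}

We work in the following situation.

\begin{assumption}\label{setting}
The pair $(U,\Lambda)$ is of one of the following two kinds.
\begin{enumerate}\itemsep=0.1cm
\item[(a)] $\Lambda$ is a closed complex Legendrian subvariety of a complex contact manifold $V$, and $U\subset V$ is a relatively compact subanalytic open subset.
\item[(b)] $U$ is an exact complex symplectic manifold whose Liouville field integrates to a $\CC^\ast$-action of weight one, and $\Lambda\subset U$ is a compact $\CC^\ast$-invariant complex Lagrangian subvariety.
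\end{enumerate}
\end{assumption}

Let $(\Lambda_i)_{i\in I}$ be the irreducible components of $\Lambda\cap U$. There are finitely many of them. A perverse microsheaf $F$ supported on $\Lambda$ has a microstalk $\omega_i(F)$ at a smooth point of $\Lambda_i$. If the microstalks have finite ranks $m_i$, we call $m=\sum m_i[\Lambda_i]\in\NN^I$ the \emph{characteristic cycle} of $F$. Our first result says that a presentation as in \cite{BK} always exists.

\begin{theorem}[Theorem \ref{thm_algebra}]\label{intro_algebra}
There is a finitely presented ring $\Pi$, with orthogonal idempotents $(e_i)_{i\in I}$ of sum $1$, having the following property. For every commutative ring $R$, perverse microsheaves of $R$-modules on $U$ supported on $\Lambda$ are equivalent to $\Pi\otimes R$-modules, and $\omega_i$ corresponds to $M\mapsto e_iM$.
\end{theorem}

Let $k$ be a noetherian ring, and let $\bPerv_\Lambda^m(U)$ be the derived stack over $k$ of perverse microsheaves with characteristic cycle $m$ (Definition \ref{def_stack}). The main result is the following

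\begin{theorem}[Theorem \ref{thm_main}]\label{intro_main}
The stack $\bPerv_\Lambda^m(U)$ is the quotient of a derived affine scheme of finite presentation by a general linear group. Its truncation has an adequate moduli space $\mathrm{M}_\Lambda^m(U)$, which is affine and of finite type over $k$. The geometric points of $\mathrm{M}_\Lambda^m(U)$ are the semisimple perverse microsheaves with characteristic cycle $m$. If $k$ contains $\QQ$, then $\mathrm{M}_\Lambda^m(U)$ is a good moduli space and has a derived enhancement.
\end{theorem}

Adequate moduli spaces \cite{Alp14} are the substitute for good moduli spaces in arbitrary characteristic. We also obtain the analogues of multiplicative quiver varieties with a stability parameter, which are projective over $\mathrm{M}_\Lambda^m(U)$. \medskip

The proof is short, and it uses no description of the singularities of $\Lambda$. Once microsheaves of infinite rank are allowed, the functors $\omega_i$ have left adjoints. Their $t$-exactness forces the endomorphism algebra of the resulting generator to be connective, and compactness of the support makes this algebra finitely presented. Boundedness and affineness then follow together.

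The ingredients have the following sources. Describing perverse sheaves by a quiver through their microlocal stalks goes back to MacPherson--Vilonen and Gelfand--MacPherson--Vilonen \cite{GMV}. The corepresentatives of microstalks, and the local-to-global construction of the category they generate, are due to Nadler \cite{Nad}; see also \cite{GPS}. They are used together with the perverse $t$-structure in \cite{CGH}. The $t$-structure itself is the main theorem of \cite{CKNS}, and the last step is the invariant theory of King \cite{King} and Seshadri \cite{Ses}.

\subsection{Compact Lagrangians}
Case (b) of Assumption \ref{setting} includes the nilpotent cone in the moduli space of stable Higgs bundles of coprime rank and degree. Case (a) includes every compact Legendrian subvariety. Through contactification it also includes every compact Lagrangian subvariety of a complex symplectic manifold, exact or not (Corollary \ref{cor_lagrangian}). An example is a singular fiber of a Lagrangian fibration on a compact hyperk\"ahler manifold.

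\subsection{Change of coefficients}
Deciding which cycles are characteristic cycles of simple objects is a higher-dimensional form of the Deligne--Simpson problem. We do not solve it. We do show that, for a given cycle, the answer is the same over $\CC$ and in every large enough characteristic (Corollary \ref{cor_coefficients}).

\subsection{Linear overview}
In Section \ref{sec_general} we construct moduli spaces for a finite type category equipped with finitely many exact fiber functors. In Section \ref{sec_micro} we show that microsheaves and their microstalks form such a datum, and we prove Theorems \ref{intro_algebra} and \ref{intro_main}. Section \ref{sec_applications} contains the applications.

\subsection{Notation}
\begin{itemize}\itemsep=0.1cm
\item $k$ is a discrete noetherian commutative ring and $\Mod_k$ is its derived $\infty$-category. We use homological indexing.
\item $\Alg_k$ is the $\infty$-category of associative algebras in $\Mod_k$.
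\item $\PrL_k$ is the $\infty$-category of presentable stable $k$-linear $\infty$-categories and colimit preserving functors.
\item $\Prlo_k\subset\PrL_k$ consists of the compactly generated categories and the functors preserving compact objects.
\item A functor in $\PrL_k$ is \emph{bicontinuous} if it also preserves limits.
\item Derived stacks are defined on simplicial commutative $k$-algebras, and $t_0$ denotes the classical truncation.
\end{itemize}

\section{Moduli of objects and exact frames}\label{sec_general}

This section is purely categorical.

\subsection{Finite type categories}

\begin{recollection}\label{rec_finite_type}
A category $\C\in\Prlo_k$ is \emph{of finite type} if it is a compact object of $\Prlo_k$. Let $P$ be a compact generator of $\C$ and put $A=\End(P)^{\mathrm{op}}$. Then $\Hom(P,-)$ is an equivalence $\C\simeq\LMod_A$ \cite[Theorem 7.1.2.1]{HA}. If $\C$ is of finite type, then $A$ is a compact object of $\Alg_k$ \cite[Lemma 2.11 \& Corollary 2.12]{TV}.
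\end{recollection}

\begin{lemma}\label{lem_limits}
Let $S$ be a finite poset.
\begin{enumerate}\itemsep=0.1cm
\item The category $\Fun(S,\Mod_k)$ is of finite type.
\item The limit of a diagram $S\to\PrL_k$ of finite type categories and bicontinuous functors is of finite type.
\item The kernel of a bicontinuous functor between finite type categories is of finite type.
\end{enumerate}
\end{lemma}

\begin{proof}
The nerve of $S$ is a finite simplicial set, so $S$ is a compact $\infty$-category. Maps from $\Fun(S,\Mod_k)$ to $\mathcal{D}$ in $\Prlo_k$ are the same as functors $S^{\mathrm{op}}\to\mathcal{D}^\omega$. Since $\mathcal{D}\mapsto\mathcal{D}^\omega$ preserves filtered colimits, (1) follows.

In (2), every transition functor has a left adjoint. This adjoint is $k$-linear because $\Mod_k$ is rigid, and it preserves compact objects because its right adjoint preserves colimits. By \cite[\S 5.5.3 \& \S 5.5.7]{HTT}, the limit of the given diagram is the colimit in $\Prlo_k$ of the diagram of left adjoints. This is a finite colimit of compact objects, hence compact.

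Finally, (3) is (2) applied to a fiber product with the zero category.
\end{proof}

\subsection{Exact frames}

\begin{definition}\label{def_frame}
Let $\C\in\Prlo_k$ be of finite type and equipped with a $t$-structure. An \emph{exact frame} of $\C$ is a finite family of functors $\omega_i\colon\C\to\Mod_k$, $i\in I$, which are bicontinuous, $t$-exact and jointly conservative.
\end{definition}

\begin{proposition}\label{prop_connective}
Let $(\omega_i)_{i\in I}$ be an exact frame of $\C$. There exist a connective compact algebra $A\in\Alg_k$ and a $t$-exact equivalence
\[
\C\simeq\LMod_A
\]
under which $\bigoplus_i\omega_i$ is the forgetful functor. The $k$-algebra $\pi_0A$ is finitely presented. It contains orthogonal idempotents $e_i$ of sum $1$ such that $\omega_i(M)=e_iM$ for every discrete module $M$.
\end{proposition}

\begin{proof}
Let $P_i$ be the image of $k$ under the left adjoint of $\omega_i$, so that $\omega_i\simeq\Hom(P_i,-)$. The object $P=\bigoplus_iP_i$ is compact because the $\omega_i$ preserve colimits. It generates $\C$ because they are jointly conservative. By Recollection \ref{rec_finite_type}, we get $\C\simeq\LMod_A$ with $A=\End(P)^{\mathrm{op}}$ compact. Let $e_i\in\pi_0A$ be the projector onto $P_i$.

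Let $F\in\C_{\leq -1}$. Then $\omega_i(F)$ lies in degrees $\leq -1$, so $\Map(P_i,F)$ is contractible. Hence $P_i\in\C_{\geq 0}$. Using the other half of $t$-exactness, we deduce that the module
\[
A\simeq\bigoplus_{i,j}\omega_i(P_j)
\]
is connective. Thus $\LMod_A$ has a standard $t$-structure, whose heart is the category of discrete $\pi_0A$-modules.

The functor $\omega=\bigoplus_i\omega_i$ is conservative and commutes with truncations. Therefore $F$ is connective (resp.\ coconnective) if and only if $\omega(F)$ is. This shows that the equivalence is $t$-exact.

For a discrete $k$-algebra $B$ we have $\Map_{\Alg_k}(A,B)\simeq\Hom(\pi_0A,B)$, since $A$ is connective. As $A$ is compact, $\Hom(\pi_0A,-)$ preserves filtered colimits of discrete algebras. Hence $\pi_0A$ is finitely presented.
\end{proof}

\subsection{A quotient presentation}
For the rest of this section we fix an exact frame of $\C$, and we take $A$ as in Proposition \ref{prop_connective}. For a simplicial commutative $k$-algebra $R$ we put
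\[
\C_R\coloneqq\C\otimes_k\Mod_R\simeq\LMod_{A\otimes_kR}.
\]
We still write $\omega_i\colon\C_R\to\Mod_R$ for the induced functors.

\begin{definition}\label{def_moduli}
For $m\in\NN^I$, let $\M_\C^m$ be the derived stack sending $R$ to the space of objects $F\in\C_R$ such that each $\omega_i(F)$ is a finitely generated projective $R$-module of rank $m_i$.
\end{definition}

\begin{remark}
An object $F\in\C_R$ is pseudo-perfect in the sense of \cite{TV} if and only if the $\omega_i(F)$ are perfect. Since $\omega_i(F\otimes_RN)\simeq\omega_i(F)\otimes_RN$, it is flat for the $t$-structure if and only if the $\omega_i(F)$ are flat. Hence $\bigsqcup_m\M_\C^m$ is the usual moduli of flat objects, denoted $\M_\C^{[0,0]}$ in \cite{Lam}.
\end{remark}

\begin{proposition}\label{prop_quotient}
Put $n=\sum_im_i$. There is a derived affine scheme $\Rep^m$ of finite presentation over $k$, with an action of $\GL_n$, such that $\M_\C^m\simeq[\Rep^m/\GL_n]$.
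\end{proposition}

\begin{proof}
Let $\M_n$ be the stack of $A\otimes_kR$-modules whose underlying $R$-module is projective of rank $n$. The fiber of the forgetful map $\M_n\to\mathrm{B}\GL_n$ over the trivial bundle classifies $A$-module structures on $R^n$. By \cite[\S 4.7.1]{HA}, this fiber is the functor
\[
\Rep_n\colon R\longmapsto\Map_{\Alg_k}(A,\Mat_n(R)).
\]
Hence $\M_n\simeq[\Rep_n/\GL_n]$.

Since $A$ is connective, these mapping spaces can be computed among connective algebras. The functor $R\mapsto\Mat_n(R)$, with values in connective algebras, preserves limits and filtered colimits. Indeed, both are detected on underlying spaces, where the functor is $R\mapsto R^{n^2}$. As $A$ is compact, $\Rep_n$ preserves limits and filtered colimits. It is therefore corepresented by a compact simplicial commutative $k$-algebra \cite[Proposition 5.5.2.7]{HTT}.

For $F\in\M_n(R)$, each $\omega_i(F)$ is a direct summand of a projective module of rank $n$. So it is projective, of locally constant rank. It follows that $\M_\C^m$ is open and closed in $\M_n$, and we let $\Rep^m$ be its preimage in $\Rep_n$.
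\end{proof}

\begin{construction}\label{con_quiver}
Choose finitely many generators of $\pi_0A$, and replace each generator $a$ by the elements $e_jae_i$. This presents $\pi_0A$ as a quotient of the path algebra of a finite quiver $Q$ with vertex set $I$. Let $X_m$ be the closed subscheme, in the affine space of representations of $Q$ of dimension $m$, where the action factors through $\pi_0A$. The group $G=\prod_i\GL_{m_i}$ acts on $X_m$.

If $R$ is discrete, an $R$-point of $\M_\C^m$ is a discrete $\pi_0A\otimes_kR$-module $M$ with $e_iM$ projective of rank $m_i$. A point of $X_m$ is such a module together with bases of the $e_iM$. Therefore
\[
t_0\M_\C^m\simeq[X_m/G].
\]
\end{construction}

\subsection{Existence of moduli spaces}

\begin{recollection}\label{rec_git}
Let $X$ be an affine scheme of finite type over $k$, acted on by a product $G$ of general linear groups. Then
\[
[X/G]\to\Spec\OO(X)^G
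\]
is an adequate moduli space, and its target is of finite type over $k$. For an algebraically closed field $\kappa$ over $k$, the $\kappa$-points of the target are in bijection with the closed orbits in $X_\kappa$. See \cite{Ses} and \cite[Theorems 5.3.1, 6.3.3, 9.1.4 \& 9.7.5]{Alp14}. If $\QQ\subset k$, it is a good moduli space \cite[Theorem 13.2]{Alp13}.
\end{recollection}

\begin{definition}
Let $\theta\in\ZZ^I$ satisfy $\sum_i\theta_im_i=0$, and let $\kappa$ be an algebraically closed field over $k$. An object $F\in\M_\C^m(\kappa)$ is \emph{$\theta$-semistable} if
\[
\sum_i\theta_i\dim\omega_i(F')\geq 0
\]
for every subobject $F'\subset F$ in $\C_\kappa^\heartsuit$. It is \emph{$\theta$-stable} if $F\neq0$ and the inequality is strict for $0\neq F'\neq F$.
\end{definition}

\begin{theorem}\label{thm_general}
Let $\C$ be a finite type category with an exact frame, and let $m\in\NN^I$.
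\begin{enumerate}\itemsep=0.1cm
\item The stack $t_0\M_\C^m$ has an adequate moduli space $\mathrm{M}_\C^m$, which is affine and of finite type over $k$.
\item For $\kappa$ algebraically closed, $\mathrm{M}_\C^m(\kappa)$ is the set of isomorphism classes of semisimple objects $F\in\C_\kappa^\heartsuit$ with $\dim\omega_i(F)=m_i$.
\item The $\theta$-semistable objects form an open substack of $t_0\M_\C^m$. It has an adequate moduli space which is projective over $\mathrm{M}_\C^m$, and whose geometric points are the direct sums of $\theta$-stable objects.
\item If $\QQ\subset k$, these are good moduli spaces, and $\mathrm{M}_\C^m$ is the truncation of a derived good moduli space of $\M_\C^m$.
\end{enumerate}
\end{theorem}

\begin{proof}
Statement (1) follows from Construction \ref{con_quiver} and Recollection \ref{rec_git}, with $\mathrm{M}_\C^m=\Spec\OO(X_m)^G$.

A $\pi_0A\otimes_k\kappa$-module has the same subobjects as the underlying representation of $Q$. Moreover, $X_{m,\kappa}$ is closed and $G$-stable in the space of representations of $Q$. The orbit of a quiver representation is closed if and only if the representation is semisimple; this is \cite[Proposition 3.2]{King} for $\theta=0$. We obtain (2).

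For (3), consider the character $\chi=\prod_i\det_i^{\theta_i}$ of $G$ and the graded ring of semi-invariants
\[
S=\bigoplus_{j\geq0}\OO(X_m)^{G,\chi^j}.
\]
This is the ring of invariants of $X_m\times\mathbb{A}^1$, where $G$ acts on the second factor by $\chi^{-1}$. It is thus finitely generated, and $\Proj S$ is projective over $\Spec S_0=\mathrm{M}_\C^m$.

Let $X_m^\theta$ be the union of the non-vanishing loci of the homogeneous elements of $S$ of positive degree. Applying Recollection \ref{rec_git} to each of these affine open subsets shows that $[X_m^\theta/G]\to\Proj S$ is an adequate moduli space. The formation of $X_m^\theta$ commutes with base change to $\kappa$, by geometric reductivity \cite{Ses}. By \cite[Propositions 3.1 \& 3.2]{King}, its $\kappa$-points are the $\theta$-semistable modules, and its closed orbits are the direct sums of stable ones.

The first claim of (4) is again Recollection \ref{rec_git}. For the second, a good moduli space of the truncation of a geometric derived stack lifts to a derived good moduli space \cite[Theorem 2.12]{AHPS}. This applies by Proposition \ref{prop_quotient}.
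\end{proof}

\section{Good moduli spaces for perverse microsheaves}\label{sec_micro}

We now show that microstalks form an exact frame.

\subsection{Microsheaves and the perverse $t$-structure}
The two recollections below list the microlocal results that we use. They hold for every discrete commutative coefficient ring.

\begin{recollection}\label{rec_real}
Let $Y$ be a real analytic contact manifold with a Maslov datum, and let $L\subset Y$ be a closed subanalytic Legendrian. Nadler--Shende \cite{NS} define a sheaf $\msh_L$ of stable $k$-linear $\infty$-categories on $Y$, supported on $L$. It has the following properties.
\begin{enumerate}\itemsep=0.1cm
\item Its values are presentable and its restriction functors are bicontinuous. It is locally constant along the strata of a subanalytic stratification. See \cite[\S 3.4]{Nad}, \cite[\S 6]{NS} and \cite[Proposition 5.5.6]{LNS}.
\item Let $y\in L$. After a contact transformation, the germ of $L$ at $y$ is represented by a subanalytic Legendrian $L'$ in a cosphere bundle, finite over the base. The stalk of $\msh_L$ at $y$ is then the quotient
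\[
\Sh_{L'}(B)/\Loc(B),
\]
where $B$ is a small open ball and $\Sh_{L'}(B)$ consists of the sheaves whose microsupport at infinity lies in $L'$. See \cite[\S 3.4]{Nad} and \cite[Proposition 5.5.2]{LNS}.
\item On the smooth locus of $L$, the sheaf $\msh_L$ is locally equivalent to the sheaf of local systems \cite[Theorem 1.2]{NS}.
\item A local section of $\msh_L$ which vanishes on the smooth locus of $L$ is zero. This follows from the involutivity of microsupports \cite[Theorem 6.5.4]{KS}.
\end{enumerate}
No finiteness or boundedness condition is imposed on the objects of $\msh_L$.
\end{recollection}

\begin{recollection}[{\cite{CKNS}}]\label{rec_complex}
An exact complex symplectic manifold $W$ has a canonical Maslov datum, defined over $\ZZ$. For this datum, the microstalk at a smooth point of a conic complex Lagrangian is well defined up to isomorphism, without any ambiguity of shift.

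Consider the microsheaves whose support is a complex analytic Lagrangian. Call such an object connective (resp.\ coconnective) if all its microstalks are. The main theorems of \cite{CKNS} state that these conditions define a $t$-structure on the sections over $\Omega\subset W$ in the following two cases:
\begin{enumerate}\itemsep=0.1cm
\item[(a)] $W$ is the complex symplectization $\pi\colon\widetilde V\to V$ of a complex contact manifold, and $\Omega$ is the preimage of an open subset of $V$;
\item[(b)] the Liouville field of $W$ integrates to a $\CC^\ast$-action of weight one, and $\Omega$ is invariant.
\end{enumerate}
\end{recollection}

\begin{construction}\label{con_category}
Let $(U,\Lambda)$ be as in Assumption \ref{setting}. We attach to it a real contact manifold $Y$, a Legendrian $L\subset Y$ and an open subset $O\subset Y$.
\begin{itemize}\itemsep=0.1cm
\item In case (a), $Y=\widetilde V/\RR_{>0}$ is a circle bundle over $V$, and $L,O$ are the preimages of $\Lambda,U$.
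\item In case (b), $Y=U\times\RR$ is the real contactization, $L=\Lambda\times\{0\}$, and $O$ is a relatively compact subanalytic open neighborhood of $L$.
\end{itemize}
In both cases $O$ is relatively compact and subanalytic. Using the canonical Maslov datum, we put
\[
\msh_\Lambda(U;k)\coloneqq\msh_L(O).
\]

The smooth locus of $L\cap O$ is a relatively compact subanalytic set, so it has finitely many connected components. They correspond to the irreducible components $(\Lambda_i)_{i\in I}$ of $\Lambda\cap U$. We choose a point in each of them, and we let
\[
\omega_i\colon\msh_\Lambda(U;k)\to\Mod_k
\]
be the microstalk at that point. By Recollection \ref{rec_real}-(3), the microstalk of an object at any smooth point is isomorphic to its image under one of the $\omega_i$.
\end{construction}

\begin{lemma}\label{lem_t_structure}
The $t$-structure of Recollection \ref{rec_complex} restricts to $\msh_\Lambda(U;k)$, and the functors $\omega_i$ are $t$-exact.
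\end{lemma}

\begin{proof}
Let $\widetilde\Lambda$ be the conic Lagrangian in $\Omega$ defined by $\Lambda$, where $\Omega=\pi^{-1}(U)$ in case (a) and $\Omega=U$ in case (b). Let $F\in\msh_\Lambda(U;k)$. By Recollection \ref{rec_real}-(3) and (4), the support of $F$ is a union of irreducible components of $\widetilde\Lambda$. Thus $F$ has truncations $\tau_{\geq0}F$ and $\tau_{\leq-1}F$, which are supported on some conic complex Lagrangian $\Lambda'\supset\widetilde\Lambda$.

Microstalks at smooth points of $\Lambda'$ are $t$-exact by definition of the $t$-structure, so they commute with truncations. Hence both truncations of $F$ vanish at the smooth points of $\Lambda'\setminus\widetilde\Lambda$. By Recollection \ref{rec_real}-(4), they vanish outside $\widetilde\Lambda$. This proves the first claim, and the second holds by definition.
\end{proof}

\begin{definition}
The abelian category $\mPerv_\Lambda(U;k)$ of \emph{perverse microsheaves} is the heart of this $t$-structure.
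\end{definition}

\subsection{Finiteness}
The next statement is familiar in the study of Lagrangian skeleta, see \cite{Nad, STW}. We give the argument because we need it on open subsets, and because it also yields base change.

\begin{proposition}\label{prop_finite_type}
The category $\msh_\Lambda(U;k)$ is of finite type.
\end{proposition}

\begin{proof}
We first treat the stalks of $\msh_L$. Let $L'$ and $B$ be as in Recollection \ref{rec_real}-(2). After shrinking $B$, we may assume that $L'$ is defined over a neighborhood of $\overline B$. Choose a Whitney triangulation for which $B$ is a union of open simplices and $L'$ lies in the union $N$ of the conormals to the simplices. Let $S$ be the finite poset of simplices contained in $B$.

By \cite[\S 4]{GPS}, we have $\Sh_N(B)\simeq\Fun(S,\Mod_k)$. Moreover, $\Sh_{L'}(B)$ is the common kernel of the microstalk functors at the smooth points of $N\setminus L'$. It is enough to take one point in each connected component of this smooth locus, and there are finitely many components. Up to shift, each of these functors is the cone of a map between sections over two relatively compact subanalytic open sets. Such sections are finite limits of stalks, so the functor is bicontinuous. By Lemma \ref{lem_limits}-(1) and (3), $\Sh_{L'}(B)$ is of finite type.

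The subcategory $\Loc(B)$ is generated under colimits and shifts by the constant sheaf. The quotient $\Sh_{L'}(B)/\Loc(B)$ is therefore equivalent to the right orthogonal of the constant sheaf, which is the kernel of $\Gamma(B,-)$. The latter functor is the limit over $S$, hence bicontinuous. By Lemma \ref{lem_limits}-(3), the stalks of $\msh_L$ are of finite type.

Now choose a subanalytic triangulation of $Y$ which refines the stratification of Recollection \ref{rec_real}-(1) and for which $O$ is a union of open simplices. Let $T$ be the poset of simplices contained in $O$. It is finite because $O$ is relatively compact. The open stars $\mathrm{st}(\sigma)$, $\sigma\in T$, cover $O$, and a non-empty intersection of two of them is again one of them. The sheaf property gives
\begin{equation}\label{eq_limit}
\msh_L(O)\simeq\lim_{\sigma\in T}\msh_L(\mathrm{st}(\sigma)).
\end{equation}
By constructibility, $\msh_L(\mathrm{st}(\sigma))$ is the stalk at a point of $\sigma$. The transition functors are bicontinuous, so Lemma \ref{lem_limits}-(2) concludes the proof.
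\end{proof}

\begin{lemma}\label{lem_base_change}
Let $R$ be a discrete commutative $k$-algebra. Extension of scalars induces an equivalence
\[
\msh_\Lambda(U;k)\otimes_k\Mod_R\simeq\msh_\Lambda(U;R)
\]
compatible with the microstalks.
\end{lemma}

\begin{proof}
Extension of scalars does not enlarge microsupports \cite[Proposition 5.4.14]{KS}, and both Maslov data come from the one over $\ZZ$. We thus have a morphism between the corresponding sheaves of categories, compatible with microstalks.

The category $\Mod_R$ is dualizable in $\PrL_k$, so $-\otimes_k\Mod_R$ preserves limits. Applying \eqref{eq_limit} for a triangulation adapted to both rings, we are reduced to the stalks. In the proof of Proposition \ref{prop_finite_type}, a stalk was identified with the common kernel in $\Fun(S,\Mod_k)$ of $\Gamma(B,-)$ and of finitely many microstalks. These functors are built from evaluations by finite limits and shifts, so they commute with extension of scalars. The claim follows from the equivalence $\Fun(S,\Mod_k)\otimes_k\Mod_R\simeq\Fun(S,\Mod_R)$.
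\end{proof}

\begin{proposition}\label{prop_frame}
The microstalks $(\omega_i)_{i\in I}$ form an exact frame of $\msh_\Lambda(U;k)$.
\end{proposition}

\begin{proof}
The category is of finite type by Proposition \ref{prop_finite_type}, and the $\omega_i$ are $t$-exact by Lemma \ref{lem_t_structure}. Each $\omega_i$ is the restriction to an open set meeting $L$ in a smooth disk, followed by an equivalence with $\Mod_k$. It is thus bicontinuous by Recollection \ref{rec_real}-(1). If $\omega_i(F)\simeq0$ for every $i$, then $F$ vanishes on the smooth locus of $L\cap O$. Hence $F\simeq0$ by Recollection \ref{rec_real}-(4).
\end{proof}

\subsection{Existence of good moduli spaces for $\bPerv_\Lambda^m(U)$}

\begin{theorem}\label{thm_algebra}
Under Assumption \ref{setting}, there is a finitely presented ring $\Pi$ with orthogonal idempotents $(e_i)_{i\in I}$ of sum $1$ such that, for every commutative ring $R$, the category $\mPerv_\Lambda(U;R)$ is equivalent to the category of $\Pi\otimes R$-modules. Under this equivalence $\omega_i(M)=e_iM$.
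\end{theorem}

\begin{proof}
Apply Propositions \ref{prop_frame} and \ref{prop_connective} with $k=\ZZ$, and put $\Pi=\pi_0A$. By Lemma \ref{lem_base_change}, we have
\[
\msh_\Lambda(U;R)\simeq\LMod_{A\otimes_\ZZ R},
\]
with $\bigoplus_i\omega_i$ as forgetful functor. Both $t$-structures are detected by this functor, so they agree. The algebra $A\otimes_\ZZ R$ is connective, and its $\pi_0$ is the ordinary tensor product $\Pi\otimes R$. Passing to hearts gives the result.
\end{proof}

\begin{definition}\label{def_stack}
For $m\in\NN^I$, the \emph{derived stack of perverse microsheaves with characteristic cycle $m$} is
\[
\bPerv_\Lambda^m(U)\coloneqq\M^m_{\msh_\Lambda(U;k)}.
\]
By Lemma \ref{lem_base_change}, its points over a discrete ring $R$ are the perverse microsheaves of $R$-modules whose microstalk along $\Lambda_i$ is projective of rank $m_i$.
\end{definition}

\begin{theorem}\label{thm_main}
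Let $(U,\Lambda)$ be as in Assumption \ref{setting}. Let $m\in\NN^I$ and $n=\sum_im_i$.
\begin{enumerate}\itemsep=0.1cm
\item The stack $\bPerv_\Lambda^m(U)$ is the quotient by $\GL_n$ of a derived affine scheme of finite presentation over $k$.
\item Its truncation has an adequate moduli space $\mathrm{M}_\Lambda^m(U)$, which is affine and of finite type over $k$. For $\kappa$ algebraically closed, the $\kappa$-points of $\mathrm{M}_\Lambda^m(U)$ are the isomorphism classes of semisimple objects of $\mPerv_\Lambda(U;\kappa)$ with characteristic cycle $m$.
\item Let $\theta\in\ZZ^I$ satisfy $\sum_i\theta_im_i=0$. The $\theta$-semistable perverse microsheaves with characteristic cycle $m$ have an adequate moduli space, which is projective over $\mathrm{M}_\Lambda^m(U)$.
\item If $\QQ\subset k$, the spaces in (2) and (3) are good moduli spaces, and $\mathrm{M}_\Lambda^m(U)$ is the truncation of a derived good moduli space of $\bPerv_\Lambda^m(U)$.
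\end{enumerate}
\end{theorem}

\begin{proof}
By Proposition \ref{prop_frame}, we can apply Proposition \ref{prop_quotient} and Theorem \ref{thm_general} to $\C=\msh_\Lambda(U;k)$. Lemma \ref{lem_base_change} identifies $\C_\kappa^\heartsuit$ with $\mPerv_\Lambda(U;\kappa)$.
\end{proof}

\section{Applications}\label{sec_applications}

\subsection{Lagrangians in arbitrary symplectic manifolds}

\begin{recollection}[{\cite[\S 3.3]{DK}}]
Let $\Lambda$ be a Lagrangian subvariety of a complex symplectic manifold. A neighborhood $W$ of $\Lambda$ admits a contactification $V\to W$, together with a Legendrian subvariety $\Lambda'\subset V$ mapping homeomorphically onto $\Lambda$. The pair $(V,\Lambda')$ is unique near $\Lambda$. We call perverse microsheaves on $\Lambda'$ the \emph{contactified} perverse microsheaves on $\Lambda$. We do not compare them with those of case (b) when both are defined.
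\end{recollection}

\begin{corollary}\label{cor_lagrangian}
Let $\Lambda$ be a compact Lagrangian subvariety of a complex symplectic manifold. Then Theorems \ref{thm_algebra} and \ref{thm_main} hold for contactified perverse microsheaves on $\Lambda$.
\end{corollary}

\begin{proof}
The Legendrian $\Lambda'$ is compact. It therefore has a relatively compact subanalytic open neighborhood $U\subset V$, and $(U,\Lambda')$ satisfies Assumption \ref{setting}-(a).
\end{proof}

\begin{remark}
Take $k=\CC$ in case (a). The Riemann--Hilbert correspondence of \cite{CKNS2} identifies perverse microsheaves of finite rank with regular holonomic modules over Kashiwara's quantization of $V$. Hence the points of $\bigsqcup_m\mathrm{M}_\Lambda^m(U)$ classify the semisimple regular holonomic microdifferential modules on $U$ supported on $\Lambda$. Our results say nothing about irregular modules.
\end{remark}

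\subsection{Simple objects and change of characteristic}
Take $k=\ZZ$ and $m\neq0$. Let $X_m$ and $G$ be as in Construction \ref{con_quiver}. Let $X_m^s\subset X_m$ be the open subscheme where the image of $\Pi$ spans the full matrix algebra. By Burnside's theorem, its geometric points are the simple modules. Thus $\mathcal{S}^m\coloneqq[X_m^s/G]$ is the stack of simple perverse microsheaves with characteristic cycle $m$.

\begin{corollary}\label{cor_coefficients}
Let $(U,\Lambda)$ be as in Assumption \ref{setting}.
\begin{enumerate}\itemsep=0.1cm
\item There is a constant $c$, depending only on $(U,\Lambda)$, with the following property. For every $m$ and every finite field $\mathbb{F}_q$, there are at most $q^{cn^2}$ isomorphism classes of perverse microsheaves over $\mathbb{F}_q$ with characteristic cycle $m$, where $n=\sum_im_i$.
\item Fix $m\neq 0$. For all but finitely many primes $p$, the stacks $\mathcal{S}^m_{\overline{\mathbb{F}}_p}$ and $\mathcal{S}^m_\CC$ have the same dimension and the same number of irreducible components.
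\end{enumerate}
In particular, for these primes, $m$ is the characteristic cycle of a simple object over $\overline{\mathbb{F}}_p$ if and only if it is so over $\CC$. If there are finitely many such objects over $\CC$, there are equally many over $\overline{\mathbb{F}}_p$.
\end{corollary}

\begin{proof}
For (1), let $c$ be the size of a finite generating set of $\Pi$. By Theorem \ref{thm_algebra}, an object over $\mathbb{F}_q$ with characteristic cycle $m$ is determined by $c$ matrices of size $n$.

The scheme $X_m^s$ is of finite type over $\ZZ$. The dimension and the number of irreducible components of its geometric fibers are therefore constant over a dense open subset of $\Spec\ZZ$ \cite[\S 9.5 \& \S 9.7]{EGA}. Since $G$ is smooth with connected fibers, the same holds for $\mathcal{S}^m$. This proves (2).

The orbit of a simple module is closed and irreducible, of dimension $\dim G-1$. Hence a non-empty geometric fiber of $\mathcal{S}^m$ has finitely many isomorphism classes of points if and only if it has dimension $-1$. In that case these classes are its irreducible components, and the last claim follows from (2).
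\end{proof}

\end{document}
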